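\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restr}{{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\dn}{\mathsf{down}}
\newcommand{\add}{\mathsf{add}}
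\newcommand{\rot}{\mathsf{rot}}
\newcommand{\swp}{\mathsf{swap}}

\begin{document}

\title{The complexity of punctual categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure is punctually categorical if any two of its primitive recursive presentations with domain $\omega$ are isomorphic via a map that is primitive recursive in both directions.
We show that the index set of the punctually categorical structures is $\Pi^1_1$-complete, already for structures with a single binary operation.
We also find the exact complexity of every other punctual dimension: each finite dimension $d\geq 2$ is complete for differences of $\Sigma^1_1$ sets, and infinite dimension is $\Sigma^1_1$-complete.
The proof codes an arbitrary primitive recursive tree into the automorphism group of a punctually categorical structure.
\end{abstract}

\maketitle

\section{Introduction}

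The systematic study of punctual structures was begun by Kalimullin, Melnikov, and Ng~\cite{KMN}, who asked how much of computable algebra survives when unbounded search is forbidden.
An infinite structure in a finite signature is \emph{punctual} if its domain is $\omega$ and its operations and relations are primitive recursive.
Such structures serve as a model of data that must be processed without delay.
The subject is surveyed by Bazhenov, Downey, Kalimullin, and Melnikov~\cite{BDKM}.

An isomorphism is \emph{punctual} if both it and its inverse are primitive recursive.
The \emph{punctual dimension} of a structure is the number of its punctual copies up to punctual isomorphism, and a structure is \emph{punctually categorical} if this number is~$1$.
A basic problem is to describe the punctually categorical structures.
In several natural classes this has been done, and the answers are very restrictive~\cite{KMN,DGMNT}.
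For example, a linear order or a Boolean algebra is punctually categorical only if it is finite.
Whether there can be a description in general is measured by the complexity of the index set
\[
\{e : \PS_e \text{ is punctually categorical}\},
\]
where $\PS_e$ is the $e$th punctual structure.
By its definition this set is $\Pi^1_1$.
For computable categoricity, Downey, Kach, Lempp, Lewis-Pye, Montalb\'an, and Turetsky~\cite{DKLLMT} proved that the corresponding bound is sharp.
To our knowledge, the punctual case has remained open.
We show that the bound is sharp here as well.
Hence no $\Sigma^1_1$ condition, and in particular no arithmetical condition on Scott families, characterizes punctual categoricity.

The closest earlier work is that of Downey, Greenberg, Melnikov, Ng, and Turetsky~\cite{DGMNT}.
It was known from~\cite{KMN} that a punctually categorical structure need not be computably categorical.
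In~\cite{DGMNT} one is constructed with degree of categoricity $\mathbf{0}''$, and the construction is extended beyond $\Delta^1_1$, which shows that the orbits of such structures can be arbitrarily complicated.
A structure of punctual dimension~$2$ was constructed by Melnikov and Ng~\cite{MN}, and larger finite dimensions were treated by Hammatt~\cite{Hammatt}.

Our proof uses several known ideas.
The coding of a tree by an inverse system of abelian groups is that of Morozov~\cite{Morozov}, cf.\ Knight and Millar~\cite{KM}.
The plan of hiding such a system in a categorical structure and then naming a constant is due to Turetsky~\cite{Turetsky} in the computable setting.
Forcing a punctual copy to reveal an element by leaving it nothing else to enumerate is the idea behind the pressing strategy of~\cite{KMN,DGMNT}.
However, we do not build our structure against a list of its potential copies.
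We define it explicitly, and we label it with one fixed sequence that is almost everywhere hard to compute in the sense of Rabin~\cite{Rabin} and Blum~\cite{Blum}.
A copy that ran ahead of our presentation would compute the labels too quickly.
From this we deduce that every punctual copy picks out a coherent sequence in the inverse system, and that sequence yields a punctual isomorphism.

In Section~\ref{sec:prelim} we collect some facts about punctual structures, and in Section~\ref{sec:labels} we construct the labels.
In Section~\ref{sec:structure} we define a structure $\A(T,d)$ for each primitive recursive tree $T$ and each $d\geq 2$.
In Section~\ref{sec:aut} we relate its automorphisms to the paths through~$T$, and in Section~\ref{sec:cat} we prove that it is punctually categorical.
In Section~\ref{sec:dim} we compute the punctual dimension of $\A(T,d)$ with one element named.
In Section~\ref{sec:index} we conclude that, in any finite signature with a function symbol of arity at least~$2$:
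\begin{itemize}
\item being punctually categorical is $\Pi^1_1$-complete,
\item having punctual dimension $d$ is complete for differences of $\Sigma^1_1$ sets, if $2\leq d<\omega$, and
\item having punctual dimension $\omega$ is $\Sigma^1_1$-complete.
\end{itemize}

We abbreviate ``primitive recursive'' to p.r., and we write $\Phi_e$ for the function computed by the $e$th Turing machine.
Finite objects are identified with their codes.
A tree is a subset of $\omega^{<\omega}$ closed under initial segments, and a path is always infinite.
Completeness refers to many-one reducibility.
General references are Odifreddi~\cite{Odifreddi} for computability theory, Sacks~\cite{Sacks} for $\Pi^1_1$ sets, and Ash and Knight~\cite{AK} for computable structures.

\section{Preliminaries on punctual structures} \label{sec:prelim}

We use freely that the p.r.\ functions are closed under bounded search, that each is bounded by an increasing p.r.\ function, and that each is computed by a machine with p.r.\ running time.

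Call an infinite set $S\subseteq\omega$ \emph{fast} if both $S$ and its increasing enumeration are p.r.
For a p.r.\ set $S$, it suffices that $S$ has more than $m$ elements below some p.r.\ function of~$m$.
Suppose that a structure has a fast domain and p.r.\ operations and relations.
Renumbering the domain in increasing order gives a punctual structure, and the renumbering is p.r.\ in both directions.
We therefore regard such structures as punctual.

For a punctual structure $\B$ with domain $\omega$, let $B_m$ denote the substructure generated by $\{0,\dots,m\}$.

\begin{lemma} \label{lem:closure}
If the size of $B_m$ is bounded by a p.r.\ function of $m$, then the map $m\mapsto B_m$ is p.r.
\end{lemma}

\begin{proof}
Let $B_{m,0}$ consist of $0,\dots,m$ and the constants.
Obtain $B_{m,i+1}$ from $B_{m,i}$ by adding the values of all operations on arguments from $B_{m,i}$.
The map $(m,i)\mapsto B_{m,i}$ is p.r., and these sets grow strictly until they reach $B_m$.
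So $B_m=B_{m,i}$ for every $i\geq|B_m|$.
\end{proof}

The next lemma allows us to work in a convenient signature.
Reductions to one binary operation are also considered in~\cite{DGMNT}.

\begin{lemma} \label{lem:binary}
Let $L$ be a finite signature with a function symbol of arity at least~$2$.
Let $\M$ be a punctual structure that has a constant and whose symbols have arity at most~$2$.
Then we can effectively produce a punctual $L$-structure with the same punctual dimension as~$\M$.
\end{lemma}

\begin{proof}
First suppose that $L$ consists of one binary function symbol~$*$.
By adding dummy arguments, regard all symbols of $\M$, including the constants, as binary.
Index them by $\Z/k$ for some $k\geq 3$, allowing repetitions.
If the $i$th symbol is a function $f$, let $F_i(a,b)=(f(a,b),0)$.
If it is a relation $R$, let $F_i(a,b)$ be $(a,1)$ when $R(a,b)$ holds and $(a,0)$ otherwise.
Let $\M^*$ have domain $\omega\times\Z/k$ and the operation
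\[
(a,i)*(b,j)=
\begin{cases}
(a,i+1) & \text{if } j=i,\\
F_i(a,b) & \text{if } j=i+1,\\
(a,0) & \text{otherwise.}
\end{cases}
\]
The terms $S(x)=x*x$ and $Z(x)=x*S(S(x))$ satisfy
\begin{equation} \label{eq:terms}
S(a,i)=(a,i+1),\qquad Z(a,i)=(a,0),\qquad S^i(a,0)*S^{i+1}(b,0)=F_i(a,b).
\end{equation}
Hence, for punctual copies $\B$ and $\B'$ of $\M$, the isomorphisms from $\B^*$ to $(\B')^*$ are exactly the maps $h\times\mathrm{id}$ with $h\colon\B\to\B'$ an isomorphism.
Such a map is punctual if and only if $h$ is.

It remains to show that each punctual copy $\D$ of $\M^*$ is punctually isomorphic to some $\B^*$.
The set $B=\{x\in\D: Z(x)=x\}$ is p.r.
It is fast because $Z$ is $k$-to-one, so that $Z(0),\dots,Z(km)$ include more than $m$ elements of~$B$.
By \eqref{eq:terms}, the set $B$ carries a punctual copy $\B$ of $\M$, and $(b,i)\mapsto S^i(b)$ is a p.r.\ isomorphism from $\B^*$ to~$\D$.
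Its inverse is computed by applying $Z$ and trying the $k$ values of~$i$.

For general $L$, interpret one function symbol as $*$ applied to its first two arguments.
Interpret the other function symbols as first projections, the relation symbols as empty, and the constants as $(a,0)$, where $a$ is a fixed constant of~$\M$.
These interpretations are given by terms in $*$, so they affect neither the punctual copies nor the isomorphisms.
\end{proof}

\section{Hard labels} \label{sec:labels}

We need a rapidly growing sequence of times $t_s$, together with labels $c(s)$ that are available at time $t_s$ but not much earlier.
The labels are obtained by the cancellation argument of Rabin and Blum.

\begin{lemma} \label{lem:labels}
There are a strictly increasing sequence $(t_s)_{s\in\omega}$ with $t_0=0$ and $t_1=1$ and a function $c\colon\omega\to\{0,1\}$ with the following properties.
\begin{enumerate}[\upshape(i)]
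\item\label{it:honest} The list of all pairs $(t_s,c(s))$ with $t_s\leq m$ is a p.r.\ function of~$m$.
\item\label{it:growth} For every p.r.\ function $f$, we have $t_{s+1}>f(t_s)$ for all sufficiently large~$s$.
\item\label{it:hard} Suppose that $f$ is p.r.\ and that $f(s,m)\in\{c(s),2\}$ for all $s$ and $m$. Then there is a p.r.\ function $p$ such that $t_s\leq p(m)$ whenever $f(s,m)\neq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a machine computing a total function $D$ that eventually dominates every p.r.\ function.
For $s\geq1$, let $t_{s+1}$ be the least $t>t_s$ such that the computation of $D(t_s)$ halts within $t$ steps with a value less than~$t$.
This gives~\ref{it:growth}.
Note that $s\leq t_s$ for all~$s$.

We define $c(s)$ at step $s$, and we may cancel an index in doing so.
Say that $e\leq s$ \emph{guesses} at step $s$ if $e$ has not yet been cancelled and there is an $m\leq t_s$ such that $\Phi_e(s,m)$ halts within $t_s$ steps with value $0$ or~$1$.
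If some index guesses, take the least such $e$ and the least such $m$ for it, put $c(s)=1-\Phi_e(s,m)$, and cancel~$e$.
Otherwise put $c(s)=0$.

Given $t_s$ and $m$, running the machine for $D$ for $m$ steps decides whether $t_{s+1}\leq m$, and finds $t_{s+1}$ if so.
All searches and computations in steps $0,\dots,s$ are bounded by~$t_s$.
This proves~\ref{it:honest}.

For~\ref{it:hard}, let $\Phi_e$ compute $f(s,m)$ within $z(\max(s,m))$ steps, where $z$ is p.r.\ and increasing with $z(x)\geq x$.
Since $f$ never gives a wrong value of $c$, the index $e$ is never cancelled.
So each time $e$ guesses, a smaller index is cancelled, and therefore $e$ guesses only finitely often.
Thus for all large $s$ and all~$m$,
\[
f(s,m)\neq 2\ \Longrightarrow\ t_s<z(\max(s,m)).
\]
By~\ref{it:growth} we also have $t_s>z(t_{s-1}+1)\geq z(s)$ for all large~$s$.
For such $s$, it follows that $f(s,m)\neq2$ implies $t_s<z(m)$.
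Adding a constant to $z$ takes care of the remaining values of~$s$.
\end{proof}

We fix $(t_s)_{s\in\omega}$ and $c$ from now on, and we write $P_n=\{0,\dots,t_{n+1}-1\}$.
In particular, $P_0=\{0\}$.

\section{The structures $\A(T,d)$} \label{sec:structure}

Fix a standard p.r.\ coding $\tau\mapsto\#\tau$ of finite strings by positive integers such that proper extensions have larger codes.
Then $\#\tau>|\tau|$ for every string~$\tau$.

Let $T$ be a p.r.\ tree, and let $2\leq d<\omega$.
Let $G_n$ be the free $\Z/d$-module whose basis consists of the strings in $T$ of length $n+1$.
Deleting the last entry of each string defines a homomorphism $\pi\colon G_{n+1}\to G_n$.
For $g\in G_n$, let $\|g\|$ be the largest code of a string in the support of $g$, with $\|0\|=0$.
Then $\|\pi g\|\leq\|g\|$, and
\[
G_{n,s}=\{g\in G_n:\|g\|\leq s\}
\]
is a finite subgroup of~$G_n$.
Since strings of length $n+1$ have codes at least $n+2$, we have
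\begin{equation} \label{eq:late}
G_{n,n+1}=0 \quad\text{for every } n.
\end{equation}

Our structure has two kinds of elements.
For each $n$ there is one \emph{marker} $\mu_n$ of level~$n$, and there are the \emph{points} of level $n$, which are the tuples
\[
x=(g;\sigma_0,\dots,\sigma_{n-1};j)\qquad\text{with } g\in G_n,\ \sigma_i\in\Sym(P_i),\ j\in P_n.
\]
We call $g=g(x)$ the \emph{offset} of $x$ and $j=j(x)$ the \emph{slot} of~$x$.
For a marker $a$ we put $j(a)=0$.
The level of an element $a$ is denoted by $\lev(a)$.
For points $x$ and $y$ of levels $n\leq n'$, define
\[
\Delta(x,y)=\Delta(y,x)=\max\bigl(n',\ \|g(x)-\pi^{n'-n}g(y)\|\bigr).
\]
If $a$ or $b$ is a marker, let $\Delta(a,b)=\max(\lev(a),\lev(b))$.

\begin{definition} \label{def:A}
The structure $\A=\A(T,d)$ consists of all markers and points.
It has the constant $\mu_0$, the unary relation $C=\{\mu_k:c(k)=1\}$, and the binary relation $E$ that holds of two elements exactly when they are points with the same level and the same slot.
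Its operations are as follows, where $a$ and $b$ are arbitrary and $x=(g;\sigma_0,\dots,\sigma_{n-1};j)$.
\begin{itemize}
\item $\gap(a,b)=\mu_{\Delta(a,b)}$.
\item $\nxt(\mu_k,\mu_i)=\mu_{\min(i+1,k)}$.
\item If $n>0$, then $\dn(x)=(\pi g;\sigma_0,\dots,\sigma_{n-2};\sigma_{n-1}(0))$.
\item If $\tau\in T$ has length $n+1$, then $\add(x,\mu_{\#\tau})$ is $x$ with $g$ replaced by $g+\tau$.
\item If $i<n$, then $\rot(x,\mu_i)$ is $x$ with $\sigma_i$ replaced by $\sigma_i\circ\kappa_i$, where $\kappa_i(l)=l+1\bmod t_{i+1}$.
\item If $0<i<n$, then $\swp(x,\mu_i)$ is $x$ with $\sigma_i$ replaced by $\sigma_i\circ(0\ 1)$.
\end{itemize}
In all other cases an operation returns its first argument.
\end{definition}

The offsets will code the tree.
The slots of level $s$ give us something to enumerate while we wait for time $t_{s+1}$.
The permutations ensure that a point generates all slots of lower levels, although the slots of any one level remain interchangeable.

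Define the \emph{stage} of an element by $\st(\mu_k)=k$ and $\st(x)=\max(\lev(x),\|g(x)\|)$.
Define its \emph{weight} by $w(a)=\max(t_{\st(a)},j(a))$.
Put
\[
A_s=\{a:\st(a)\leq s\}\qquad\text{and}\qquad W_m=\{a:w(a)\leq m\}.
\]
By \eqref{eq:late}, a point of level $s$ lies in $A_s$ if and only if its offset is~$0$.
Points of level less than $s$ have slots less than~$t_s$.
Therefore
\begin{equation} \label{eq:W}
W_m=A_s\setminus\{\text{points of level $s$ with slot}>m\}\qquad\text{if } t_s\leq m<t_{s+1}.
\end{equation}

\begin{lemma} \label{lem:generate}
\
\begin{enumerate}[\upshape(i)]
\item\label{it:sub} The sets $A_s$ and $W_m$ are finite substructures of $\A$.
\item\label{it:gen} A point $x\in A_s$ of level $s$ generates every element of $A_s$ other than the points of level $s$ whose slot differs from~$j(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A_s$ is finite because the groups $G_{n,s}$ are.
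The stage of the value of an operation is at most the largest stage of its arguments, so $A_s$ is a substructure.
When the arguments lie in $A_s$ and the value is a point of level $s$, the first argument is a point of level $s$ with the same slot.
So $W_m$ is a substructure by~\eqref{eq:W}.

For~\ref{it:gen}, we have $\gap(x,x)=\mu_s$, and $\nxt$ then yields $\mu_0,\dots,\mu_s$.
The operations $\rot$ and $\swp$ can change each $\sigma_i$ into any member of $\Sym(P_i)$.
This gives all points of level $s$ with offset $0$ and slot~$j(x)$.
Applying $\dn$ repeatedly gives all points of each level $n<s$ with offset~$0$.
Finally, $\add$ with the markers $\mu_0,\dots,\mu_s$ changes the offset of such a point into any member of~$G_{n,s}$.
\end{proof}

We code an element $a$ by the finite sequence that lists $t_{\st(a)}$, the kind and the level of $a$, and, for a point, its offset, the tables of its permutations, and its slot.
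We use a coding of sequences in which a code bounds the entries.
From now on, elements are identified with their codes.

\begin{lemma} \label{lem:punctual}
There is an increasing p.r.\ function $q$ such that $w(a)\leq a<q(w(a))$ for all $a\in\A$.
In particular, $|W_m|\leq q(m)$.
The structure $\A(T,d)$ is punctual, uniformly in $d$ and a p.r.\ index for~$T$.
\end{lemma}

\begin{proof}
The inequality $w(a)\leq a$ holds by the choice of the coding.
Suppose that $w(a)\leq m$, so that $\st(a)\leq t_{\st(a)}\leq m$.
The level and the slot of $a$ are at most~$m$.
Its offset, if any, is a $\Z/d$-combination of strings with codes at most~$m$.
It has at most $m$ permutations, each of a subset of $\{0,\dots,m-1\}$.
This gives a p.r.\ bound $q$, which does not depend on~$T$.

By Lemma~\ref{lem:labels}\ref{it:honest}, from an element of stage $s$ we can compute $t_0,\dots,t_s$ and $c(0),\dots,c(s)$ by primitive recursion.
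The same lemma shows that the condition $j<t_{n+1}$ is p.r.\ in $j$ and~$n$.
Since no operation raises the stage beyond those of its arguments, it follows that the domain, the relations, and the operations of $\A$ are p.r., uniformly in $T$ and~$d$.
If $t_s\leq m<t_{s+1}$, then $W_m$ contains points of level $s$ with each of the slots $0,\dots,m$.
So the domain has more than $m$ elements below $q(m)$, and hence it is fast.
\end{proof}

\section{Automorphisms of $\A(T,d)$} \label{sec:aut}

A \emph{thread} is a sequence $\gamma=(\gamma_n)_{n\in\omega}$ with $\gamma_n\in G_n$ and $\pi\gamma_{n+1}=\gamma_n$ for all~$n$.
Let $R(T)$ be the set of all $i$ such that some path through $T$ begins with~$i$.
Let $K$ be the subgroup of $G_0$ generated by $\{\la i\ra:i\in R(T)\}$.

\begin{lemma} \label{lem:threads}
Every thread $\gamma$ with $\gamma_0\neq0$ computes a path through~$T$.
Moreover, $K=\{\gamma_0:\gamma\text{ is a thread}\}$.
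\end{lemma}

\begin{proof}
If $\tau$ is in the support of $\gamma_n=\pi\gamma_{n+1}$, then some immediate extension of $\tau$ is in the support of~$\gamma_{n+1}$.
By always taking the least one, $\gamma$ computes a path through any given string in the support of~$\gamma_0$.
In particular, $\gamma_0\in K$.
Conversely, each path $f$ gives the thread $(f\restr(n+1))_{n\in\omega}$, and the threads form a group.
\end{proof}

\begin{lemma} \label{lem:shift}
Let $\gamma$ be a thread, and let $\rho=(\rho_n)_{n\in\omega}$ with $\rho_n\in\Sym(P_n)$.
Then the map $\theta_{\gamma,\rho}$ that fixes the markers and acts on points by
\[
(g;\sigma_0,\dots,\sigma_{n-1};j)\mapsto(g+\gamma_n;\ \rho_0\circ\sigma_0,\dots,\rho_{n-1}\circ\sigma_{n-1};\ \rho_n(j))
\]
is an automorphism of~$\A$.
\end{lemma}

\begin{proof}
The map is a bijection that preserves levels, $C$, $E$, $\nxt$, and $\add$.
It preserves $\Delta$ and commutes with $\dn$ because $\gamma$ is a thread.
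It commutes with $\rot$ and $\swp$ because these operations compose on the right.
\end{proof}

\begin{lemma} \label{lem:markers}
Let $\eta$ be an embedding of a substructure of $\A$ into~$\A$.
Then $\eta$ fixes the markers in its domain and sends points to points of the same level.
\end{lemma}

\begin{proof}
The points are the elements $a$ with $E(a,a)$, so $\eta$ sends points to points and markers to markers.
Iterating $b\mapsto\nxt(\mu_k,b)$ from $\mu_0$ produces exactly $k+1$ elements, so $\eta(\mu_k)=\mu_k$.
Levels are then preserved because $\gap(a,a)=\mu_{\lev(a)}$.
\end{proof}

\begin{lemma} \label{lem:aut}
Every automorphism $\theta$ of $\A$ computes a thread $\gamma$ such that $g(\theta(x))=g(x)+\gamma_n$ for all $n$ and all points $x$ of level~$n$.
\end{lemma}

\begin{proof}
By \eqref{eq:late}, two points $x$ and $y$ of level $n$ have the same offset if and only if $\gap(x,y)=\mu_n$.
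So by Lemma~\ref{lem:markers} there are maps $\theta_n\colon G_n\to G_n$ with $g(\theta(x))=\theta_n(g(x))$.
Since $\theta$ preserves $\add$, we have $\theta_n(g+\tau)=\theta_n(g)+\tau$ for every basis element~$\tau$.
Thus $\theta_n$ is translation by $\gamma_n=\theta_n(0)$.
Since $\theta$ preserves $\dn$, we have $\pi\gamma_{n+1}=\gamma_n$.
To compute $\gamma_n$, apply $\theta$ to any point of level $n$ with offset~$0$.
\end{proof}

\section{Punctual categoricity of $\A(T,d)$} \label{sec:cat}

Throughout this section, $\B$ is a punctual structure with domain $\omega$, and $h\colon\B\to\A$ is an isomorphism, about whose complexity we assume nothing.
We show that $h$ becomes punctual after composition with a suitable automorphism of~$\A$.
Define
\[
r(m)=\max\{\Delta(h(u),h(v)):u,v\leq m\}.
\]
This nondecreasing function measures how far $\B$ has advanced on its first $m+1$ elements.
By Lemma~\ref{lem:markers}, neither $r$ nor the function $u\mapsto\lev(h(u))$ depends on the choice of~$h$.
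We first show that $\B$ cannot advance too quickly.

\begin{lemma} \label{lem:slow}
There is an increasing p.r.\ function $p$ with $t_{r(m)}\leq p(m)$ for all~$m$.
The functions $r$, $m\mapsto t_{r(m)}$, and $u\mapsto\lev(h(u))$ are p.r.
\end{lemma}

\begin{proof}
Given $u$ and $v$, compute in $\B$ the elements
\[
b_0=\mu_0^{\B},\qquad b_{i+1}=\nxt^{\B}\bigl(\gap^{\B}(u,v),b_i\bigr).
\]
If $k=\Delta(h(u),h(v))$, then $h(b_i)=\mu_{\min(i,k)}$.
So $k\geq s$ if and only if $b_0,\dots,b_s$ are distinct, which is a p.r.\ condition on $u$, $v$, and~$s$.
When it holds, $c(s)=1$ if and only if $C^{\B}(b_s)$.
Hence the function
\[
f(s,m)=
\begin{cases}
c(s)&\text{if } r(m)\geq s,\\
2&\text{otherwise}
\end{cases}
\]
is p.r., and Lemma~\ref{lem:labels}\ref{it:hard} provides~$p$.
Now $\Delta(h(u),h(v))\leq r(m)\leq t_{r(m)}\leq p(m)$ for $u,v\leq m$, and $\lev(h(u))=\Delta(h(u),h(u))$.
So the three functions can be computed by bounded search and Lemma~\ref{lem:labels}\ref{it:honest}.
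\end{proof}

By Lemma~\ref{lem:labels}\ref{it:growth}, we can fix $s_0$ such that $t_{s+1}>p(q(t_s))$ for all $s\geq s_0$.
Then Lemma~\ref{lem:slow} gives
\begin{equation} \label{eq:behind}
r(q(t_s))\leq s\qquad\text{for all } s\geq s_0.
\end{equation}
On the other hand, $\B$ has to keep producing elements.

\begin{lemma} \label{lem:top}
For every $s\geq s_0$ there is a $u_s\leq q(t_s)$ such that $h(u_s)$ is a point of level~$s$.
\end{lemma}

\begin{proof}
Let $X=\{h(u):u\leq q(t_s)\}$.
By \eqref{eq:behind}, we have $\Delta(a,b)\leq s$ for all $a,b\in X$.
So all members of $X$ have level at most $s$, and for each $n$ the offsets of the points of level $n$ in $X$ lie in a single coset of~$G_{n,s}$.
Suppose that $X$ contains no point of level~$s$.
On each level, subtract a representative of that coset from the offsets.
By \eqref{eq:W}, this maps $X$ injectively into $W_{t_s}$.
But $|X|=q(t_s)+1$ and $|W_{t_s}|\leq q(t_s)$, a contradiction.
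\end{proof}

Fix such elements $u_s$ for all $s\geq s_0$.

\begin{lemma} \label{lem:normal}
After composing $h$ with an automorphism of $\A$, we may assume the following.
\begin{enumerate}[\upshape(a)]
\item\label{it:stage} If $s\geq s_0$ and $r(u)\leq s$, then $h(u)\in A_s$. In particular, $h(u_s)\in A_s$.
\item\label{it:order} For each $n$, the slots of the points of level $n$ make their first appearances in the sequence $h(0),h(1),\dots$ in increasing order.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\geq s_0$, let $\gamma_s$ be the offset of $h(u_s)$.
Both $u_s$ and $u_{s+1}$ are at most $q(t_{s+1})$, so $\Delta(h(u_s),h(u_{s+1}))\leq s+1$ by~\eqref{eq:behind}.
Thus $\gamma_s-\pi\gamma_{s+1}\in G_{s,s+1}$, and this group is trivial by~\eqref{eq:late}.
Projecting $\gamma_{s_0}$ to the lower levels therefore gives a thread~$\gamma$.
Replace $h$ by $\theta_{-\gamma,\mathrm{id}}\circ h$.
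Now every $h(u_s)$ has offset~$0$.

Suppose that $s\geq s_0$ and $r(u)\leq s$.
We also have $r(u_s)\leq s$ by \eqref{eq:behind}, so $r(\max(u,u_s))\leq s$.
Hence $\Delta(h(u),h(u_s))\leq s$.
As $h(u_s)$ has level $s$ and offset $0$, this says that $\st(h(u))\leq s$.
This proves~\ref{it:stage}.

Every slot of level $n$ appears in the sequence because $h$ is onto.
Let $\rho_n\in\Sym(P_n)$ renumber these slots in order of first appearance, and replace $h$ by $\theta_{0,\rho}\circ h$.
This achieves~\ref{it:order}, and it preserves~\ref{it:stage} because $\theta_{0,\rho}$ does not change stages.
\end{proof}

For the rest of the section, assume that $h$ satisfies~\ref{it:stage} and~\ref{it:order}.
Put
\[
H(m)=\max(t_{s_0},p(m),m).
\]

\begin{lemma} \label{lem:bounded}
The function $u\mapsto j(h(u))$ is p.r.
Moreover, $h(B_m)\subseteq W_{H(m)}$ for all $m$, and the map $m\mapsto B_m$ is p.r.
\end{lemma}

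\begin{proof}
If $E^{\B}(u,u)$ fails, then $j(h(u))=0$.
Otherwise, let $u'\leq u$ be the least element of the $E^{\B}$-class of~$u$.
By~\ref{it:order}, $j(h(u))$ is the number of $E^{\B}$-classes of the same level as $u$ that have an element below~$u'$.
This number is at most $u$, and it is p.r.\ in $u$ by Lemma~\ref{lem:slow}.

By~\ref{it:stage}, the stage of $h(u)$ is at most $\max(s_0,r(u))$.
It follows that $w(h(u))\leq H(u)$.
Since $W_{H(m)}$ is a substructure, it contains $h(B_m)$.
Thus $|B_m|\leq q(H(m))$, and Lemma~\ref{lem:closure} applies.
\end{proof}

\begin{lemma} \label{lem:forth}
The isomorphism $h$ is p.r.
\end{lemma}

\begin{proof}
Given $u$, let $s=\max(s_0,r(u))$ and $m=\max(u,q(t_s))$.
These numbers are p.r.\ in $u$ by Lemma~\ref{lem:slow}.
We have $r(m)\leq s$ by \eqref{eq:behind}, so $h(B_m)\subseteq A_s$ by~\ref{it:stage} and Lemma~\ref{lem:generate}\ref{it:sub}.

\begin{claim*}
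The restriction of $h$ to $B_m$ is the only embedding $h'\colon B_m\to A_s$ such that $j(h'(v))=j(h(v))$ for all $v\in B_m$.
\end{claim*}

\begin{proof}[Proof of Claim]
Let $h'$ be such an embedding, let $Y=h(B_m)$, and let $\eta=h'\circ h^{-1}\colon Y\to A_s$.
Then $\eta$ preserves slots, and by Lemma~\ref{lem:markers} it fixes markers and preserves levels.
The substructure $Y$ contains the point $h(u_s)$ of level~$s$.
So by Lemma~\ref{lem:generate}\ref{it:gen}, it contains $\mu_0,\dots,\mu_s$ and is generated by its points of level~$s$.
It therefore suffices to show that $\eta$ fixes each such point $x=(0;\sigma_0,\dots,\sigma_{s-1};j)$.

The point $\eta(x)$ has slot $j$, and it has offset $0$ because it lies in~$A_s$.
Let $i<s$ and $l\in P_i$.
Apply $\rot(\cdot,\mu_i)$ to $x$ exactly $l$ times, and then apply $\dn$ exactly $s-i$ times.
The resulting point has slot $\sigma_i(l)$.
Since $\eta$ commutes with these operations and preserves slots, $\eta(x)$ has the same permutations as~$x$.
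Thus $\eta(x)=x$.
\end{proof}

By Lemma~\ref{lem:bounded}, the finite set $B_m$ is p.r.\ in $u$, and the condition in the Claim is p.r.\ in $u$ and the finite map~$h'$.
The values of $h$ on $B_m$ are less than $q(H(m))$.
So a bounded search finds the restriction of $h$ to $B_m$, and in particular it finds~$h(u)$.
\end{proof}

\begin{lemma} \label{lem:back}
The isomorphism $h^{-1}$ is p.r.
\end{lemma}

\begin{proof}
Let $M(m)=\max\bigl(q(m),q(p(q(m)))\bigr)$.
We show that
\begin{equation} \label{eq:cover}
W_m\subseteq h(B_{M(m)})\qquad\text{for all } m\geq t_{s_0}.
\end{equation}
Given such an $m$, let $s\geq s_0$ be such that $t_s\leq m<t_{s+1}$.

First suppose that $r(q(m))\leq s$.
Then the elements $h(0),\dots,h(q(m))$ lie in $A_s$ by~\ref{it:stage}.
They cannot all lie in $W_m$, which has at most $q(m)$ elements.
So by \eqref{eq:W}, one of them is a point of level $s$ with slot greater than~$m$.
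By~\ref{it:order}, they include points of level $s$ with each of the slots $0,\dots,m$.
These points generate $W_m$ by Lemma~\ref{lem:generate}\ref{it:gen}.

Now suppose that $r(q(m))>s$.
Then $t_{s+1}\leq p(q(m))$ by Lemma~\ref{lem:slow}, so $u_{s+1}\leq q(t_{s+1})\leq M(m)$.
The point $h(u_{s+1})$ has level $s+1$ and lies in $A_{s+1}$.
By Lemma~\ref{lem:generate}\ref{it:gen}, it generates every element of $A_s$, and $W_m\subseteq A_s$.
This proves~\eqref{eq:cover}.

Given $a\in\A$, let $m=\max(a,t_{s_0})$.
Then $a\in W_m$, so we find $h^{-1}(a)$ by evaluating $h$ on $B_{M(m)}$.
This procedure is p.r.\ by Lemmas~\ref{lem:bounded} and~\ref{lem:forth}.
\end{proof}

\begin{theorem} \label{thm:cat}
For every p.r.\ tree $T$ and every $d$ with $2\leq d<\omega$, the structure $\A(T,d)$ is punctually categorical.
\end{theorem}

\begin{proof}
The structure is punctual by Lemma~\ref{lem:punctual}.
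By Lemmas~\ref{lem:normal}, \ref{lem:forth}, and~\ref{lem:back}, every punctual copy is punctually isomorphic to it.
\end{proof}

\section{Constants and punctual dimension} \label{sec:dim}

Since $P_0=\{0\}$, there is exactly one point of level $0$ with any given offset $g\in G_0$.
We denote it by~$o_g$.
By Lemmas~\ref{lem:threads}, \ref{lem:shift}, and~\ref{lem:aut}, the automorphism orbit of $o_0$ is
\begin{equation} \label{eq:orbit}
\{o_g:g\in K\}.
\end{equation}

\begin{theorem} \label{thm:dim}
Let $T$ be a p.r.\ tree with no computable path, and let $2\leq d<\omega$.
The punctual dimension of $(\A(T,d),o_0)$ is $d^{|R(T)|}$ if $R(T)$ is finite, and it is $\omega$ otherwise.
If two punctual copies of this structure are not punctually isomorphic, then every isomorphism between them computes a path through~$T$.
\end{theorem}

\begin{proof}
By \eqref{eq:orbit}, the structures $(\A,o_g)$ with $g\in K$ are punctual copies of $(\A,o_0)$.
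Let $(\B,b)$ be any punctual copy.
Theorem~\ref{thm:cat} gives a punctual isomorphism from $\B$ to $\A$, and this must send $b$ into the orbit of~$o_0$.
So $(\B,b)$ is punctually isomorphic to $(\A,o_g)$ for some $g\in K$.

Suppose that $g\neq g'$.
By Lemma~\ref{lem:aut}, an isomorphism from $(\A,o_g)$ to $(\A,o_{g'})$ computes a thread $\gamma$ with $\gamma_0=g'-g\neq0$.
By Lemma~\ref{lem:threads}, it computes a path through $T$, so it is not punctual.
This proves the last assertion and shows that the punctual dimension is~$|K|$.
Finally, $K$ is a free $\Z/d$-module of rank $|R(T)|$.
\end{proof}

To apply the theorem we use two classical results of Kleene, see~\cite{Sacks}.
First, for every $\Sigma^1_1$ set $X\subseteq\omega$ there is a uniformly p.r.\ sequence of trees whose $e$th member has a path if and only if $e\in X$.
Second, there is a computable tree $U$ that has a path but no hyperarithmetical path.
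We may take $U$ to be p.r., by keeping a string $\tau$ unless one of its initial segments is rejected within $|\tau|$ steps.

\begin{lemma} \label{lem:trees}
For every $\Sigma^1_1$ set $X$ there is a uniformly p.r.\ sequence of trees $(T^X_e)_{e\in\omega}$, none of which has a hyperarithmetical path, such that $T^X_e$ has a path if and only if $e\in X$.
\end{lemma}

\begin{proof}
Take the product of each of Kleene's trees with $U$, pairing strings of equal length entry by entry.
A path through the product amounts to a pair of paths through the two factors.
\end{proof}

The \emph{join} of a finite or infinite sequence of trees $T_0,T_1,\dots$ is the tree $T$ consisting of the empty string and all strings $\la i\ra^\smallfrown\tau$ with $\tau\in T_i$.
Then $R(T)$ is the set of all $i$ such that $T_i$ has a path.

The finite case of the following corollary is a punctual counterpart of a theorem of Cholak, Goncharov, Khoussainov, and Shore~\cite{CGKS}.

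\begin{corollary} \label{cor:constant}
For every $d$ with $2\leq d\leq\omega$, there is a punctually categorical structure that has an expansion by one constant of punctual dimension~$d$.
Moreover, any two punctual copies of the expansion that are hyperarithmetically isomorphic are punctually isomorphic.
\end{corollary}

\begin{proof}
For finite $d$, apply Theorems~\ref{thm:cat} and~\ref{thm:dim} to $\A(T,d)$, where $T$ is the join of the single tree~$U$.
For $d=\omega$, apply them to $\A(T,2)$, where $T$ is the join of infinitely many copies of~$U$.
\end{proof}

We also obtain a sharp form of the result on orbits in~\cite{DGMNT}.

\begin{corollary} \label{cor:orbit}
There is a punctually categorical structure in which the orbit of some element is $\Sigma^1_1$-complete.
\end{corollary}

\begin{proof}
Let $X$ be $\Sigma^1_1$-complete, and let $T$ be the join of $(T^X_e)_{e\in\omega}$, where we may assume that these trees are nonempty.
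By \eqref{eq:orbit}, the point $o_{\la e\ra}$ of $\A(T,2)$ lies in the orbit of $o_0$ if and only if $e\in X$.
Every orbit of a computable structure is $\Sigma^1_1$.
\end{proof}

\section{Complexity of the index sets} \label{sec:index}

Fix a finite signature $L$ with a function symbol of arity at least~$2$.
Listing all tuples of p.r.\ definitions for the symbols of $L$ gives an effective enumeration $(\PS_e)_{e\in\omega}$ of the punctual $L$-structures.
For $1\leq d\leq\omega$, let
\[
I_d=\{e:\PS_e\text{ has punctual dimension } d\}.
\]

\begin{lemma} \label{lem:upper}
The set $I_1$ is $\Pi^1_1$, the set $I_\omega$ is $\Sigma^1_1$, and $I_d$ is a difference of two $\Sigma^1_1$ sets for $2\leq d<\omega$.
\end{lemma}

\begin{proof}
The relation $\PS_i\cong\PS_e$ is $\Sigma^1_1$.
Punctual isomorphism is $\Sigma^0_2$, since it asserts that some two p.r.\ definitions give mutually inverse isomorphisms.
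For $1\leq n<\omega$, let $J_n$ be the set of all $e$ such that $\PS_e$ has $n$ punctual copies no two of which are punctually isomorphic.
Then $J_n$ is $\Sigma^1_1$, uniformly in~$n$.
We have $I_1=\omega\setminus J_2$, $I_d=J_d\setminus J_{d+1}$ for finite $d$, and $I_\omega=\bigcap_n J_n$.
\end{proof}

\begin{theorem} \label{thm:main}
\
\begin{enumerate}[\upshape(i)]
\item The index set $I_1$ of the punctually categorical $L$-structures is $\Pi^1_1$-complete.
\item For $2\leq d<\omega$, the set $I_d$ is complete for differences of two $\Sigma^1_1$ sets.
\item The set $I_\omega$ is $\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are given by Lemma~\ref{lem:upper}.
By Lemmas~\ref{lem:punctual} and~\ref{lem:binary}, from $d$ and a p.r.\ index for a tree $T$ we can compute an index for a punctual $L$-structure with the same punctual dimension as $(\A(T,d),o_0)$.
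So it suffices to choose suitable trees, uniformly in a parameter~$e$.
Let $X$ and $Y$ be arbitrary $\Sigma^1_1$ sets.
The trees below have no computable paths, so Theorem~\ref{thm:dim} applies to them.

For (i), let $T$ be the join of the single tree $T^X_e$.
Then $(\A(T,2),o_0)$ has punctual dimension $1$ if $e\notin X$ and punctual dimension $2$ if $e\in X$.
Thus $\omega\setminus X$ reduces to~$I_1$.

For (ii), let $T$ be the join of the three trees $T^X_e$, $T^Y_e$, $T^Y_e$.
Then $(\A(T,d),o_0)$ has punctual dimension $d$ if and only if exactly one of the three has a path.
This happens if and only if $e\in X\setminus Y$.
Thus $X\setminus Y$ reduces to~$I_d$.

For (iii), let $T$ be the join of infinitely many copies of $T^X_e$.
Then $(\A(T,2),o_0)$ has punctual dimension $\omega$ if $e\in X$ and punctual dimension $1$ otherwise.
Thus $X$ reduces to~$I_\omega$.
\end{proof}

\end{document}
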